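# A complete set of commuting labels for the generic unitary representations of $SL(n,\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Representations of $SO(n)$ occur in a typical unitary representation of $SL(n,\mathbb R)$, $n\ge3$, with unbounded multiplicities, which the Casimir operators do not resolve. We prove that the coefficients of one symmetrized determinant in the group generators commute and resolve all these multiplicities. This holds for every $n$ and every generic irreducible unitary representation, in particular for every tempered one, with no exceptional parameter values. The Inönü–Wigner contraction reduces the problem to the quantum $n$-dimensional rigid body, whose spectrum we determine in all tensor representations by a higher order Lamé equation. The labels are also complete in almost all spinorial unitary principal series.

## 1. Introduction

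A basis of a representation is most useful when it is specified by eigenvalues of commuting operators built from the generators. For the Gel'fand–Tsetlin chains, the Casimir operators suffice. For $sl(n,\mathbb R)\supset so(n)$ they do not, and $\lfloor (n-1)^2/4\rfloor$ labels are missing.

Salom and Šijački [1] generalized the Gell-Mann decontraction formula so as to accommodate these multiplicities. Their extra labels come from the left rotations of the $Spin(n)$ manifold, and so belong to one realization of the representation. One would like labels that are polynomials in the generators. Their eigenvectors would be independent of the realization and orthogonal for the invariant scalar product.

Missing label operators go back to Bargmann and Moshinsky for $n=3$ and to Moshinsky and Nagel for $n=4$ [2]. The case $SU(3)\supset SO(3)$ is treated by the Bethe ansatz in [3]. For general symmetric pairs, Panyushev and Yakimova [4] constructed a Poisson commutative algebra of the right size, proposed to quantize it by symmetrization, and suggested applications to branching. Commuting quantum families come from twisted Yangians [5] and cyclotomic Gaudin models [6].

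The difficult question is whether such a family separates the states. For ordinary Gaudin models in finite-dimensional representations, this was settled by Mukhin, Tarasov and Varchenko [7], Feigin, Frenkel and Rybnikov [8], and Rybnikov [9]. We know of no such result for general $n$ in the infinite-dimensional representations of $SL(n,\mathbb R)$, where level crossings must be excluded along continuous series.

Let $E_{ab}$ be the generators of $gl(n)$, and put $M_{ab}=E_{ab}-E_{ba}$ and $T_{ab}=E_{ab}+E_{ba}$. Define
$$\Theta(u,z)=\operatorname{Det}(u-T-zM),\qquad \operatorname{Det}A=\frac1{n!}\sum_{\alpha,\beta\in S_n}\operatorname{sgn}(\alpha\beta)\,A_{\alpha(1)\beta(1)}\cdots A_{\alpha(n)\beta(n)}.\tag{1}$$
Let $\mathcal S$ be the span of the coefficients of this polynomial in $u,z$, and $\mathcal A$ the algebra they generate. Its elements are $O(n)$-invariant.

A representation is *generic* if it has a Whittaker model. This class contains all tempered representations, all irreducible principal series (including the complementary ones), and the archimedean components of cusp forms [10].

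**Theorem 1.**

(a) *The algebra $\mathcal A$ is commutative.*

(b) *Let $\Pi$ be a generic irreducible unitary representation of $SL(n,\mathbb R)$. For every irreducible representation $W$ of $SO(n)$, the algebra $\mathcal A$ is diagonalizable with simple joint spectrum on $\operatorname{Hom}_{SO(n)}(W,\Pi)$.*

(c) *The same holds, with $Spin(n)$ in place of $SO(n)$, for the spinorial unitary principal series of $\overline{SL}(n,\mathbb R)$ whose parameter lies outside a countable union of proper algebraic subsets.*

Part (b) is the main result. Part (a) follows quickly from [6] and a formula of Molev. We borrow from [8] the use of a regular nilpotent element and of the socle of a complete intersection, and from [7] the passage from a graded problem to its filtered deformation.

## 2. Generic representations and their multiplicity spaces

Put $\mathfrak g=gl(n,\mathbb C)$, $\mathfrak k=so(n,\mathbb C)$, $K=SO(n)$ and $m=\lfloor n/2\rfloor$. We complexify $K$ when needed. A representation $\Pi$ is identified with its module of $K$-finite vectors, with the centre of $\mathfrak g$ acting by zero.

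For a partition $J=(J_1,\dots,J_m)$, let $V$ be the irreducible $O(n)$-module of traceless tensors of type $J$. It is irreducible under $K$ unless $n=2m$ and $J_m>0$. In this *doubled case* $V=V_+\oplus V_-$, and we let $\varepsilon$ act as $\pm1$ on $V_\pm$. Every irreducible representation of $K$ arises in this way.

The algebra
$$\mathcal H(V)=\big(U(\mathfrak g)\otimes_{U(\mathfrak k)}\operatorname{End}V\big)^{O(n)}$$
acts on $\operatorname{Hom}_K(V,\Pi)$ by $\varphi\mapsto\sum u_i\varphi c_i$, and it receives a homomorphism from $U(\mathfrak g)^{O(n)}$. The rule $E_{ab}^*=-E_{ab}$ and the adjoint in $V$ give it an involution, which is the Hermitian adjoint when $\Pi$ is unitary. By (1), $\mathcal S$ is stable under $*$.

A good $K$-stable filtration turns $\Pi$ into a graded module $\operatorname{gr}\Pi$ over the polynomial functions of a symmetric matrix $\mu$. It is supported on the cone $\mathcal N$ defined by $\operatorname{tr}\mu^j=0$, $j\ge1$. An irreducible $\Pi$ is generic exactly when this support contains a regular nilpotent matrix $f$ [11]. The orbit $\mathcal O=Kf$ is open in $\mathcal N$.

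*The multiplicity of $\operatorname{gr}\Pi$ along $\mathcal O$ is one.* To see this, let $\Gamma\subset K$ be the group of diagonal sign matrices. The scheme $\mathcal N$ is smooth along $\mathcal O$, and $\mathbb C[\mathcal N]\simeq\operatorname{Ind}_\Gamma^K1$ [12]. For every principal series $\Pi_0$ there is therefore a $k$ such that $\binom nk$ copies of $\Pi_0$ have the same $K$-multiplicities as $\Lambda^k\mathbb C^n\otimes\mathbb C[\mathcal N]$. The $K$-multiplicities determine the Grothendieck class of an equivariant module supported on $\mathcal N$ [13]. Hence $\Pi_0$ has multiplicity one along $\mathcal O$, and $\Pi$ is a subquotient of some $\Pi_0$.

Choose a basis of $\mathbb C^n$ with $(e_i,e_j)=\delta_{i+j,n+1}$ and $fe_i=e_{i+1}$. Give $e_i$ the *height* $(n+1)/2-i$. The tensor $v\in V$ of highest weight $J$ then has height $D/2$, where
$$D=\sum_iJ_i(n+1-2i).$$
We shall use the Kostant–Rallis slice [12]. Its points are $f$ plus height-raising terms, it meets every regular $O(n,\mathbb C)$-orbit, and the coefficients of $\det(u-\mu)$ are coordinates on it.

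## 3. Contraction of the multiplicity spaces

Filter $U(\mathfrak g)$ and $\mathcal H(V)$ by the degree in $T$. Passing to the graded algebra is the Inönü–Wigner contraction, in which $T$ becomes a matrix $\mu$ with commuting entries. The *symbol* of an element of $\mathcal H(V)$ lies in the algebra $\mathcal C(V)$ of $O(n)$-equivariant polynomial maps $\mu\mapsto c(\mu)\in\operatorname{End}V$. Symbols multiply in the opposite order.

**Lemma 1.** *Let $\Pi$ be generic and irreducible, and let $\mathcal B\subset\mathcal H(V)$ be a commutative subalgebra. Suppose that the symbols of $\mathcal B$, evaluated at $f$, have a cyclic vector in $V$. Then every joint eigenspace of $\mathcal B$ in $\operatorname{Hom}_K(V,\Pi)$ is one-dimensional.*

*Proof.* By Section 2, $\operatorname{gr}\Pi$ is a line bundle $\mathcal L$ on $\mathcal O$ near each point of that orbit. We first saturate the filtration $\Pi_j$ in the standard way.

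Let $\mathfrak t\subset\operatorname{gr}\Pi$ consist of the elements vanishing on $\mathcal O$. Replace $\Pi_j$ by the preimage of $\mathfrak t_{j+1}$ in $\Pi_{j+1}$. This is again a good $K$-stable filtration. The natural map from the old graded module to the new one kills $\mathfrak t$ and is an isomorphism over $\mathcal O$.

Iterate, and take the union for each $j$. The resulting graded module is nonzero and embeds in the sections of $\mathcal L$. The intersection of all terms of the filtration is a proper submodule of $\Pi$, hence zero.

The finite-dimensional space $\operatorname{Hom}_K(V,\Pi)$ thus acquires a finite filtration. Evaluation at $f$ embeds its graded space in $V^*$: an equivariant section is determined by its value at $f$, and different degrees give different heights.

The symbol of a joint eigenvector annihilates the image of every symbol of $\mathcal B$ of positive degree. By cyclicity, these images span a subspace of codimension at most one in $V$. The graded space of a joint eigenspace is therefore a line. ∎

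## 4. The labelling operators

Introduce columns $\eta,\zeta$ of Grassmann variables, with $\int e^{\zeta^TA\eta}=\det A$ (cf. [14]). Put
$$s=\zeta^T\eta,\qquad X=\eta\zeta^T,\qquad Y=X^T.$$
Then $X^2=sX$, $Y^2=sY$ and $XY=YX=0$. Write $\hat X=\sum X_{ab}E_{ab}$, and similarly $\hat Y$. These two elements commute, and
$$\hat X+\hat Y=-\zeta^TT\eta,\qquad \omega:=\hat X-\hat Y=\zeta^TM\eta .$$
Since $\Theta=\int e^{\zeta^T(u-T-zM)\eta}$, the space $\mathcal S$ is spanned by the integrals $\int s^{n-i-j}\hat X^i\hat Y^j$.

*Proof of Theorem 1(a).* The centre of $\mathfrak g$ only shifts $u$, so we may work in $sl(n)$. Written in Grassmann variables, Theorem 2.1 of [15] says that
$$S_k=\int s^{n-k}\exp\Big(-\sum_{r\ge1}\frac{s^{r-1}}r\hat X[-r]\Big)|0\rangle,\qquad 1\le k\le n,$$
are singular vectors of the vacuum module at the critical level.

Place that module at $x=z$, and $U(sl(n))$ at $x=1$. Take coinvariants under the rational functions that vanish at infinity, have poles only at $\pm z$, and satisfy $\xi(-x)=-\xi(x)^T$. The rule $[w\otimes S_k]=[S_k(z)w\otimes|0\rangle]$ defines elements $S_k(z)\in U(sl(n))$. They commute for all $k$ and $z$ [6, §2].

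To compute them, use the traceless part of
$$\xi(x)=\ell(x)X-\ell(-x)Y,\qquad \ell(x)=-\sum_{r\ge1}\frac{s^{r-1}}{r(x-z)^r}.$$
At $x=z$, the commutator of its polar and regular parts is a scalar polynomial in $s$ without constant term. As $e^\xi$ acts trivially on coinvariants,
$$S_k(z)=\int s^{n-k}c(s)\,e^{-\ell(1)\hat X+\ell(-1)\hat Y}$$
for a scalar series $c$ with $c(0)=1$. Modulo the spanning integrals with $i+j<k$, this is a nonzero multiple of
$$\int s^{n-k}\Big(\frac{\hat X}{z-1}-\frac{\hat Y}{z+1}\Big)^k .$$
Varying $z$ and inducting on $k$, we see that $1$ and the $S_k(z)$ span $\mathcal S$. ∎

The contracted operators are best collected into the polynomials
$$P_k(u)=\frac1{(2k)!}\int e^{\zeta^T(u-\mu)\eta}\prod_{j=0}^{k-1}(\omega^2-j^2s^2)=\sum_rP_{k,r}\,u^{n-2k-r}.\tag{2}$$
Each $P_{k,r}$ is the symbol of an element of $\mathcal S$ of degree $r$, so they all commute. They are symmetric for the invariant bilinear form on $V$, and self-adjoint for real $\mu$. We have $P_0=\det(u-\mu)$, and for diagonal $\mu$
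$$P_1=\sum_{a<b}M_{ab}^2\prod_{c\ne a,b}(u-\mu_c).\tag{3}$$
These are quantum integrals of Manakov's rigid body (cf. [5]).

**Lemma 2.** *Let $W$ be an irreducible representation of $Spin(n)$, and let $\mu$ be diagonal and in general position. The $P_k$ have simple joint spectrum on each multiplicity space of the preimage of $\Gamma$ in $W$. If $W$ is tensorial, they have simple joint spectrum on $W$.*

*Proof.* Let all ratios $\mu_{j+1}/\mu_j$ tend to infinity. Then $(-1)^rP_{k,r}/(\mu_n\cdots\mu_{n-r+1})$ tends to the operator $P_{k,0}$ of $so(n-r)$. These limits generate the Casimir operators of all the groups $O(j)$. They determine a Gel'fand–Tsetlin pattern up to the signs of the last entries in its even rows.

The matrix with $-1$ at positions $2i,2i+1$ reverses that sign in row $2i$ only. So $\Gamma$ permutes transitively the basis lines of each limiting eigenspace. For tensorial $W$ the eigenspace is then multiplicity free, since $\Gamma$ is abelian. For spinorial $W$ its dimension is $2^{\lfloor(n-1)/2\rfloor}$, which is that of an irreducible spinorial representation of the preimage of $\Gamma$. Simplicity is an open condition, so the first assertion follows.

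Two different characters of $\Gamma$ differ on some $\exp(\pi M_{ab})$. If $\mu_a=\mu_b$ is the only coincidence, (3) makes $P_1(\mu_a)$ a nonzero multiple of $M_{ab}^2$. The two isotypic components then have disjoint spectra, and this is also an open condition. ∎

## 5. The spectrum of the contracted operators

Put $d_i=J_i+m-i$ and $\partial=d/du$. For scalar polynomials $P_k$ of degree at most $n-2k$, with $P_0$ monic of degree $n$, consider the skew-adjoint operator
$$\mathfrak D=\sum_{k=0}^m\partial^{m-k}(\partial P_k+P_k\partial)\partial^{m-k}.\tag{4}$$
The identity $y\,\mathfrak D\tilde y+\tilde y\,\mathfrak Dy=\partial\,q(y,\tilde y)$ defines a symmetric bidifferential form $q$. It is constant and nondegenerate on the local solutions of $\mathfrak D$.

Write $\mathfrak Du^d=I(d)u^{d+n-2m-1}+\cdots$, and let $c_k$ be the coefficient of $u^{n-2k}$ in $P_k$. The $k$-th term of (4) contributes
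$$c_k(2d+n-2m)\prod_{i=0}^{m-k-1}(d-i)(d+i+n-2m)$$
to $I(d)$. We can therefore fix the $c_k$ uniquely by requiring
$$I(d)=(2d+n-2m)\prod_{i=1}^m(d-d_i)(d+d_i+n-2m).\tag{5}$$
For $n=2m$ the constants are solutions, and $q(1,1)=2c_m=2\prod_i(-d_i^2)$.

Let $y_i$ be a monic polynomial of degree $d_i$ containing no $u^{d_j}$ with $j\ne i$. Define $\mathcal R$ as the ring generated by the undetermined coefficients of the $P_k$ and $y_i$, subject to
$$q(y_i,y_j)=0\quad\text{identically in }u,\qquad 1\le i\le j\le m.\tag{6}$$
Its points are the operators (4) together with an isotropic space $\mathcal U$ of polynomial solutions of degrees $d_1,\dots,d_m$. It is graded by $\deg u=1$. Write $\mathcal R_\mu$ for its fibre at $P_0=\det(u-\mu)$.

**Theorem 2.** *The operators (2) extend to a graded homomorphism $\mathcal R\to\mathcal C(V)$. For every regular $\mu$, including $\mu=f$, the space $V$ is a free $\mathcal R_\mu$-module of rank one.*

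For $n=3$, $y_1$ is the square of a Lamé function, and one recovers the solution of the asymmetric top by Kramers and Ittmann [16]. The proof has four steps.

### 5.1. The ring $\mathcal R_f$

We show that $\mathcal R_f$ is a complete intersection of vector space dimension $\dim V$, with socle in degree $D$.

First, it has only one point. Let $P_0=u^n$, and consider the differential module of $\mathfrak D$ over $\mathbb C(u)$. Its submodule $\mathcal U$ is trivial, and so is its quotient by $\mathcal U^\perp$, which is dual to $\mathcal U$. The remaining factor has rank one and is self-dual, so its square is trivial. All three factors have regular singularities, and hence so does $\mathfrak D$.

Fuchs' criterion at $u=0$ and the degree bounds now force $P_k=c_ku^{n-2k}$. By (5), $y_i=u^{d_i}$, up to a constant term in the doubled case. That term vanishes by (6), because $q(1,1)\ne0$.

Next, (6) is equivalent to the equations $\mathfrak Dy_i=0$ and $q(y_i,y_j)|_{u=0}=0$. Put $l_i=J_i+n/2-i$. The degrees are as follows.

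- The variables in $P_k$ have degrees $1,\dots,n-2k$.
- The variables in $y_i$ have degrees $1,\dots,d_i$, except the numbers $l_i-l_j$ with $j>i$.
- The equations from $\mathfrak Dy_i$ have degrees $1,\dots,d_i$ for odd $n$, and $1,\dots,d_i-1$ for even $n$.
- The remaining equations have degrees $l_i+l_j$ with $i\le j$. The one of degree zero, if present, is vacuous.

There are as many equations as variables, so $\mathcal R_f$ is a complete intersection. With $[a]=1-x^a$, its Hilbert series for odd $n$ is
$$\frac{\prod_{i<j}[l_i-l_j][l_i+l_j]\ \prod_i[2l_i]}{\prod_{k=1}^m\prod_{r=1}^{n-2k}[r]}.\tag{7}$$
For even $n$, each $[2l_i]$ is replaced by $1+x^{l_i}$, or omitted if $l_i=0$. This polynomial has degree $D$. By Weyl's formula, its value at $x=1$ is $\dim V$.

### 5.2. The relations for odd $n$

In this step we keep $J$ and $m$ fixed and let $n$ vary. Put $N=|J|$.

Let $x_a$ be the action of $\mu$ on the $a$-th factor of $(\mathbb C^n)^{\otimes N}$. Covariant operators on this space are combinations of Brauer diagrams with dots, representing $\mu$, on their strands. The coefficients are polynomials in $p_r=\operatorname{tr}\mu^r$, $r\ge1$. An undotted closed loop has value $n$.

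In any fixed degree there are no linear relations among these expressions for large $n$, by the second fundamental theorem of invariant theory. We may thus compute in the diagram algebra over $\mathbb C(n)[p_1,p_2,\dots]$. By Wick's theorem each $P_{k,r}$ lies in it, with coefficients polynomial in $n$.

An arc joining two inputs is a *cap*, and one joining two outputs is a *cup*. The diagrams containing arcs span an ideal. We call the image in the quotient the *permutation part*, and we compute it first.

The substitution $(\eta,\zeta)\mapsto(\zeta,-\eta)$ reverses $\omega$ and preserves $s$ and $\zeta^T\mu\eta$. Apply the expansion
$$\cosh\nu\theta=\sum_k\frac{(2\sinh\frac\theta2)^{2k}}{(2k)!}\prod_{j=0}^{k-1}(\nu^2-j^2)$$
with $\nu=\omega/s$ and $e^\theta=1+s/z$. Since $s$ acts as $\partial_u$ under the integral, we get
$$\sum_k\big(z(z+\partial_u)\big)^{-k}P_k=\int e^{\zeta^T(u-\mu)\eta}\Big(1+\frac X{z_1}+\frac Y{z_2}\Big)^{\otimes N}\bigg|_{z_1=-z-s,\ z_2=z}.\tag{8}$$

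Wick's theorem turns a product of factors $X$ into a signed sum of permutations. A factor $Y$ gives a partial transposition. No arcs appear exactly when each cycle carries only $X$'s or only $Y$'s. For independent $z_1,z_2$, the permutation part of the integral is therefore $P_0\tau$, where
$$\tau=\sum_{A\subset\{1,\dots,N\}}\ \sum_{\alpha\in S_A}\alpha\prod_{\text{cycles }c\text{ of }\alpha}\big(-z_1^{-|c|}-z_2^{-|c|}\big)\prod_{a\in A}\frac1{u-x_a}.$$
These elements are $S_N$-invariant. They multiply, up to reversal of order, as if the $x_a$ were numbers.

We use the following result of Karp and Purbhoo [17, Theorem 1.3]; see also [18]. The elements
$$\beta^\lambda(u)=\sum_{|A|=|\lambda|}\ \sum_{\alpha\in S_A}\chi^\lambda(\alpha)\,\alpha\prod_{a\notin A}(u-x_a)$$
commute. On each joint eigenspace in the Specht module of $J$, their eigenvalues are the minors $\det\big(y_i^{(\lambda_j+m-j)}\big)$ of a basis of a space $\mathcal U$ of polynomials of degrees $d_i$. The minors are normalized so that the Wronskian is $\prod_a(u-x_a)$. For real $x_a$, the $\beta^\lambda$ are self-adjoint and hence diagonalizable.

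The Frobenius formula gives
$$\tau\prod_a(u-x_a)=\sum_\lambda(-1)^{|\lambda|}s_{\lambda'}(z_1^{-1},z_2^{-1})\,\beta^\lambda(u).$$
Let $L$ be the monic differential operator with kernel $\mathcal U$. On the eigenspace, Laplace expansion yields
$$(z_2-z_1)(z_1z_2)^m e^{(z_1+z_2)u}\,\tau=\frac{\operatorname{Wr}(y_1,\dots,y_m,e^{z_1u},e^{z_2u})}{\operatorname{Wr}(y_1,\dots,y_m)}=\operatorname{Wr}(Le^{z_1u},Le^{z_2u}).$$
The substitution $z_1=-z-\partial_u$ is integration by parts. Multiply (8) by $(2z+\partial_u)(z(z+\partial_u))^m$ and take the polynomial part in $z$. We find that the permutation part of $\mathfrak D$ has eigenvalue
$$(-1)^mL^\dagger(\partial P_0+P_0\partial)L,\tag{9}$$
where $L^\dagger$ is the formal adjoint. This operator satisfies (5), and $\mathcal U$ is isotropic for it. Undotted caps kill traceless tensors, so in particular $P_{k,0}=c_k$ on $V$ for all $n\ge2m$.

For $n>2m$, the number $I(d)$ is nonzero at every integer $d\ge0$ other than the $d_j$. Setting the coefficients of $u^{d+n-2m-1}$ in $\mathfrak Dy_i$ to zero, for these $d<d_i$, defines the $y_i$ recursively. Their coefficients are homogeneous polynomials in the $P_{k,r}$. They depend rationally on $n$, without poles for $n>2m$.

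With these $y_i$, let $B$ be any coefficient of $q(y_i,y_j)$, counted from the top power of $u$, multiplied by the central idempotent of $J$ in $\mathbb C[S_N]$. By (9), the permutation part of $B$ is zero. We show that *every diagram in $B$ has an undotted cap*.

Let $Q_{ab}$ be the contraction diagrams. The left ideal $\mathcal I$ that they generate is spanned by the diagrams with an undotted cap. The operator $H=\operatorname{tr}(\mu M^2)=-P_{1,1}-p_1P_{1,0}$ commutes with $B$ and with the $Q_{ab}$. Direct expansion gives
$$H=(n-2)\sum_ax_a+Np_1+\sum_{a\ne b}\big((x_a+x_b)(ab)-x_aQ_{ab}-Q_{ab}x_a\big).$$

Delete from $B$ its terms in $\mathcal I$, and call the result $B^\circ$. Then $[H,B^\circ]\in\mathcal I$. Also $Q_{ab}B^\circ\in\mathcal I$, because the $P_{k,r}$ commute with $Q_{ab}$.

Modulo $\mathcal I$, the terms $x_aQ_{ab}$ thus drop out of the commutator. The terms $Q_{ab}x_a$ create only dotted loops, since all caps of $B^\circ$ are dotted. Consequently $(n-2)[\sum x_a,B^\circ]$ is obtained from $B^\circ$ by a linear map independent of $n$.

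If $B^\circ\ne0$, its leading coefficient at $n=\infty$ therefore commutes with $\sum x_a$. Dotted diagrams of a fixed shape form a polynomial ring with one variable per strand. On this ring the commutator with $\sum x_a$ is multiplication by
$$2\sum_{\rm cups}x-2\sum_{\rm caps}x,$$
which is injective if there are arcs. Every diagram of $B^\circ$ has arcs, so $B^\circ=0$.

Setting $n=2m+1$ proves (6) on $V$. For odd $n$, the ring $\mathcal R$ thus acts on $V$, and it is generated by the $P_{k,r}$.

### 5.3. The cyclic vector

Return to $m=\lfloor n/2\rfloor$. Suppose that $\mathcal R$ acts on $V$ by symmetric operators, with simple spectrum for $\mu$ in general position. For odd $n$ this holds by Section 5.2 and Lemma 2.

Take such a $\mu$ on the slice. The eigenlines are mutually orthogonal and hence not isotropic. Projecting $v$ on one of them, we find $b\in\mathcal R$ with $(v,b(\mu)v)\ne0$.

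By the graded Nakayama lemma, $\mathcal R_\mu$ is spanned by homogeneous lifts of a basis of $\mathcal R_f$. A covariant $b$ of degree $r$ lowers heights by at most $r$ on the slice, and the part that lowers them by exactly $r$ is $b(f)$. The vector $v$ has height $D/2$ and pairs only with height $-D/2$. Hence the socle of $\mathcal R_f$ does not annihilate $v$.

Every nonzero ideal of $\mathcal R_f$ contains the socle. So $b\mapsto b(f)v$ is injective, and it is bijective by (7). By the graded Nakayama lemma, $v$ generates the $V$-valued polynomials on the slice. Since $\dim\mathcal R_\mu\le\dim V$, Theorem 2 follows.

### 5.4. Even $n$

Let $n=2m$. We verify the hypothesis of Section 5.3 by descending from $n+1$, whose objects carry a prime.

Evaluate the primed covariants at $\mu\oplus t^{-1}$, with $\deg t=-1$. By (2), $-tP'_k$ is polynomial in $t$, and at $t=0$ it equals $P_k$ acting on $V'$. The Casimir operators $P_{k,0}$ separate $V$ from the other $O(n)$-constituents of $V'$. Hence a polynomial in the $tP'_{k,1}$ reduces at $t=0$ to the projector on $V$. Newton iteration lifts it to an idempotent $e\in\mathcal C(V')[[t]]$ of degree zero. For fixed $\mu$ and small $t$, this is a spectral projector.

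*The operators $ey_i'$ have no pole at $t=0$.* For real $\mu$ and $t$ their coefficients are self-adjoint, so it suffices to bound the eigenvalues. Any limit of the corresponding spaces $\mathcal U$, in the Grassmannian of polynomials of degree at most $d_1$, is an isotropic space of solutions of an operator satisfying (5). Its degrees lie in $\{d_1,\dots,d_m,0\}$. If $d_m>0$, it contains no nonzero constant, as $q(1,1)\ne0$. Its degrees are therefore exactly the $d_i$, which gives the bound.

The values at $t=0$ define an action of $\mathcal R$ on $V$ by symmetric covariants. If $J_m=0$, Lemma 2 completes the verification, and the recursion again shows that the $P_{k,r}$ generate $\mathcal R$.

Consider the doubled case, with $\mu$ diagonal and in general position. A coordinate reflection exchanges $V_+$ and $V_-$. By Lemma 2, the joint eigenspaces of the $P_k$ in $V$ are planes. We must show that $\mathcal R$ splits each of them.

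*Every point of $\mathcal R_\mu$ is an eigenvalue.* Write the square system of Section 5.1 for $n+1$, taking the coefficients of $-tP'_k$ and $y'_i$ as unknowns. At $t=0$, its $m$ equations of degree zero are $I(d_i)=0$. They force (5), and the other equations become those of $\mathcal R_\mu$. An isolated solution of a square holomorphic system persists for small $t$. By the odd case the deformed solution is an eigenvalue on $V'$. It belongs to the range of $e$, because its Casimir coefficients tend to $c_k$. Its limit is thus an eigenvalue on $V$.

Reflection in the solution $1$ defines an involution $\iota$ of $\mathcal R$ fixing the $P_k$. *It fixes no point of $\mathcal R_\mu$.* Otherwise $\mathcal U^\perp=\mathcal U\oplus\mathbb C1$ would consist of polynomials, and all monodromy matrices would have determinant one. But the Wronskian of $\mathfrak D$ is $P_0^{-m-1/2}$, which changes sign around a simple zero of $P_0$.

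Each plane therefore carries two different eigenvalues of $\mathcal R$. This proves Theorem 2. ∎

We record two consequences in the doubled case.

(i) *The commutant of the $P_k$ in $\mathcal C(V)$ is $\mathcal R$.* A coordinate reflection anticommutes with $\varepsilon$, so it has two distinct eigenlines in each plane. Every covariant commuting with the $P_k$ preserves these lines, and so commutes with $\mathcal R$. It belongs to $\mathcal R$ by cyclicity on the slice.

(ii) *The elements of $\mathcal R$ commuting with $\varepsilon$ are polynomials in the $P_{k,r}$.* The operator $\varepsilon$ exchanges the two lines, so it acts on $\mathcal R$ as $\iota$. Write $y_i=y_i^\circ+a_i$ with $q(y_i^\circ,1)=0$, so that $\iota a_i=-a_i$. The recursion expresses $y_i^\circ$ through the $P_{k,r}$, and $a_ia_j=-q(y_i^\circ,y_j^\circ)/(2c_m)$.

## 6. Application: labelling the unitary representations

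*Proof of Theorem 1(b).* Outside the doubled case, the $P_{k,r}$ generate $\mathcal R$. Theorem 2 and Lemma 1 show that the joint eigenspaces of $\mathcal A$ are lines. The algebra is commutative and stable under $*$, so it is diagonalizable.

In the doubled case we decontract the whole of $\mathcal R$. Denote the additional coordinate of $\mathbb C^{n+1}$ by $0$. Let $\mathfrak n$ be spanned by the $E_{a0}$ with $a\ne0$, and put $t^{-1}=T_{00}$. Reduction modulo $\mathfrak nU(\mathfrak g')$ gives the Harish-Chandra homomorphism
$$\gamma:U(\mathfrak g')^{O(n+1)}\longrightarrow\mathcal H(V')[t^{-1}].$$
It respects the filtrations, and on symbols it is evaluation at $\mu\oplus t^{-1}$.

*The elements of $t\gamma(\mathcal S')$ have no pole, and their constant terms span $\mathcal S$.* Take $g=\exp(aX+bY)$ in $n+1$ variables. Over the Grassmann algebra, factor it as $g=\nu\,e^{\lambda E_{00}}g_0k$, with $\nu\in\exp\mathfrak n$, $g_0\in\exp\mathfrak g$ and $k\in\exp\mathfrak k'$. From $(gg^T)_{00}=e^{2\lambda}$ we obtain
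$$\lambda=F(s)\,\eta_0\zeta_0,\qquad F(s)=\frac{e^{(a+b)s}-1}{s}.$$
Since $\lambda^2=0$, the image of $\int s^je^{a\hat X+b\hat Y}$ has degree at most one in $T_{00}$. The coefficient of $T_{00}$ is the $n$-variable integral $-\frac12\int s^jF(s)e^{a\hat X+b\hat Y}$. These integrals span $\mathcal S$, because $F$ is invertible for $a+b\ne0$.

Repeat the Newton iteration of Section 5.4 with lifts of the $tP'_{k,1}$ to $t\gamma(\mathcal S')$. This gives an idempotent $\tilde e\in\mathcal H(V')[[t]]$ of filtration degree zero, with symbol $e$. Let $\mathcal E$ be the commutative algebra generated by $\tilde e\gamma(\mathcal S')$ and $\tilde e\,t^{\pm1}$.

The constant terms of the pole-free elements of $\mathcal E$ form a commutative algebra $\mathcal B\subset\mathcal H(V)$ containing the image of $\mathcal A$. By (i), its symbols lie in $\mathcal R$.

*Every homogeneous $r\in\mathcal R$ of degree $d$ is the symbol of the constant term of a pole-free element of $\mathcal E$ of degree at most $d$.* We use induction on $d$. By Section 5.4, $r$ is the constant term of a pole-free series $eb$, where $b$ is a homogeneous polynomial of degree $d$ in $t^{\pm1}$ and the coefficients of the $P'_k$. Lift $eb$ to $\tilde b\in\mathcal E$ of degree at most $d$.

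Suppose that $\tilde b$ has leading pole $ct^{-j}$, with $j>0$. Then $c\in\mathcal B$, and $\deg c\le d-j-1$ because the symbol of $\tilde b$ has no pole. By induction, removing its symbols one at a time, $c$ is the constant term of a pole-free $\tilde c\in\mathcal E$ of degree at most $d-j-1$. Subtracting $\tilde c\,t^{-j}$ lowers the pole of $\tilde b$ without changing its symbol. Finitely many such steps prove the claim.

Thus $\operatorname{gr}\mathcal B=\mathcal R$. By (i), $\mathcal B$ is the full commutant of $\mathcal A$ in $\mathcal H(V)$. It is therefore stable under $*$ and under conjugation by $\varepsilon$. By (ii), its $\varepsilon$-invariant part is the image of $\mathcal A$.

Lemma 1 and unitarity show that $\mathcal B$ is diagonalizable with simple spectrum on
$$\operatorname{Hom}_K(V,\Pi)=\operatorname{Hom}_K(V_+,\Pi)\oplus\operatorname{Hom}_K(V_-,\Pi).$$
The involution $\varepsilon$ permutes the eigenlines, and the invariant algebra $\mathcal A$ separates its orbits. The span of one orbit meets each summand in at most a line. So $\mathcal A$ has simple spectrum on each summand. ∎

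*Proof of Theorem 1(c).* Realize the principal series on functions on $Spin(n)$, as in [1]. The parameter $\sigma$ enters the shear generators linearly, through multiplication operators that represent the contracted algebra. An element of $\mathcal S$ of degree $r$ therefore acts on a multiplicity space by a polynomial in $\sigma$ of degree at most $r$. Its part of degree $r$ is the symbol, evaluated at a diagonal $\mu$ proportional to $\sigma$.

By Frobenius reciprocity and Lemma 2, these leading parts have simple spectrum for $\sigma$ in general position. The condition $\operatorname{tr}\mu=0$ is harmless, since adding a scalar to $\mu$ only shifts $u$. For each representation of $Spin(n)$, the spectrum is thus simple outside a proper algebraic subset of parameters. There are countably many such representations. ∎

## 7. Conclusion

In every generic irreducible unitary representation of $SL(n,\mathbb R)$, the coefficients of $\operatorname{Det}(u-T-zM)$ and the Casimir operators of the chain $so(n)\supset\dots\supset so(2)$ form a complete commuting set. Their joint eigenvectors are an orthonormal basis, unique up to phases and independent of the realization. This covers the whole support of the Plancherel measure.

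The contracted problem is solved explicitly. For distinct real $\mu_a$, the rigid body has simple joint spectrum in each irreducible representation of $SO(n)$. The eigenvalues are exactly the operators (4) that satisfy (5) and have an isotropic space of polynomial solutions of degrees $J_i+m-i$.

Two cases are not settled here: the non-generic unitary representations, and the spinorial ones beyond Theorem 1(c). The first would require an analogue of Theorem 2 at non-regular nilpotent matrices. The second would require one that allows for the degeneracy forced by the non-abelian preimage of $\Gamma$.
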